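\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Id{\mathrm{Id}}
\def\one{\mathbf{1}}

\title{Zero-dimensional principal extensions of topological flows by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An extension is principal when each invariant measure has the same entropy as its image. Burguet and Shi proved that every topological semi-flow has a principal extension by a suspension, with constant roof, over a zero-dimensional system. Their argument rests on the corresponding theorem of Downarowicz and Huczek for maps. We give a short self-contained proof of both results. The extension is defined by an explicit rounding rule, and its entropy is bounded by counting words.
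\end{abstract}

\maketitle

\section{Introduction}

A zero-dimensional principal extension replaces a topological system by a totally disconnected one without changing the entropy of invariant measures. Boyle and Downarowicz \cite{BD04} obtained such extensions for systems of finite entropy from the mean dimension theory of Lindenstrauss \cite{Lin99}. Downarowicz and Huczek \cite{DH13} then constructed them with no assumption on the entropy. Burguet \cite{Bur19} asked whether they exist for all flows, and Burguet and Shi \cite[Theorem 2.1]{BS22} showed that they do. They apply \cite{DH13} to the time-$1$ map, suspend, and compare entropies by means of Abramov's formula and the harmonicity of the entropy function.

The difficulty thus lies in the theorem for maps. The method of Downarowicz and Huczek (see also \cite{DH12,Huc21}) starts from a coding of $X\times[0,1]$ by arrays of symbols. This coding is corrected by an infinite sequence of block codes, which force all invariant measures into smaller and smaller neighborhoods of lifts of product measures. On these neighborhoods the conditional entropy is small by upper semi-continuity. One must also check that each correction survives the later ones. The method can be refined so that invariant measures lift uniquely \cite{DH12}, a property which is claimed neither in \cite{BS22} nor here.

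In this note the corrections are replaced by a single relation between consecutive rows of an array. By the pigeonhole principle, $n$-tuples of points can be rounded to a given precision so that the tuples in any sufficiently small ball have only $O(n)$ roundings. We consider the arrays whose rows converge to an orbit and in which \emph{each row is the blockwise rounding of the next one}. Given the orbit, a block of length $n_k$ in row $k$ has few possible values, and it determines the same block in all earlier rows. Hence the ambiguities of the different rows do not add up, and the extension is principal. No invariant measure enters the construction. The passage to semi-flows is also shorter than in \cite{BS22}, as it needs neither Abramov's formula nor harmonicity.

Three ingredients are borrowed. Arrays cut into nested blocks are the usual setting of this theory \cite{BD04,DH13}. The factor map from the suspension onto the flow is the one of \cite{BS22}. Lemma \ref{round} adapts to metric spaces the shifting and rounding scheme of Hoza and Klivans \cite[Section 2]{HK18}, which has a randomized precursor in \cite{SZ99} and is studied geometrically in \cite{VDP22}. What we add is the chaining of these roundings and the resulting entropy count. Section \ref{zeroext} contains the whole proof, and quotes only textbook properties of entropy.

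\section{Zero-dimensional principal extension}\label{zeroext}

All phase spaces are nonempty, compact and metrizable. A \emph{topological system} $(X,T)$ is given by a continuous map $T:X\to X$. A \emph{topological semi-flow} (resp. \emph{flow}) $(X,\Phi)$ is a continuous action $\Phi=(\phi_t)_t$ of $[0,\infty)$ (resp. $\mathbb R$) on $X$. Fixed points are allowed. Measures are Borel probability measures. The entropy $h(\mu)\in[0,\infty]$ of a $\Phi$-invariant measure $\mu$ is its entropy under $\phi_1$.

\subsection{Suspension semi-flows}

We only need the constant roof function $\one$. The \emph{suspension} of a topological system $(Y,S)$ is the space
$$Y^{\one}=\big(Y\times[0,1]\big)\big/\,(\omega,1)\sim(S\omega,0)$$
with the semi-flow
$$S^{\one}_s(\omega,t)=\big(S^{\lfloor t+s\rfloor}\omega,\ t+s-\lfloor t+s\rfloor\big).$$
This is a flow when $S$ is a homeomorphism. As a Borel space $Y^{\one}$ is $Y\times[0,1)$, on which the time-$1$ map acts as $S\times\Id$.

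\subsection{Extensions}

An \emph{extension} of a system or of a semi-flow is given by a continuous equivariant surjection $\pi$ onto it. It is \emph{principal} if $h(\nu)=h(\pi\nu)$ for every invariant measure $\nu$.

For a map $U$ preserving a measure $\nu$ and a finite partition $P$, write $P^N=\bigvee_{i=0}^{N-1}U^{-i}P$, so that $h(\nu,P)=\lim_N\frac1N H_\nu(P^N)$. We use the following basic facts (see \cite[Chapter 4]{Wal82}).
\begin{itemize}
\item[(E1)] Entropy does not increase under a measurable factor map.
\item[(E2)] If each atom of a finite partition $R$ meets at most $M$ atoms of $P$, then $H_\nu(P)\le H_\nu(R)+\log M$.
\item[(E3)] Let $(P_k)_k$ be a refining sequence of finite partitions. If the partitions $U^{-i}P_k$, with $k\ge1$ and $i\geq0$ (or $i\in\Z$ when $U$ is invertible), generate the $\sigma$-algebra, then $h(\nu)=\lim_k h(\nu,P_k)$.
\item[(E4)] Let $(W,U)$ be a topological system. A $(U\times\Id)$-invariant measure $\lambda$ on $W\times[0,1)$ has the same entropy as its marginal $\nu$ on $W$.
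\end{itemize}
The last fact follows from the others. Indeed, (E2) gives $H_\lambda((P\times J)^N)\le H_\nu(P^N)+\log\sharp J$ for finite partitions $P$ of $W$ and $J$ of $[0,1)$. So $h(\lambda)\le h(\nu)$ by (E3), and (E1) gives the reverse inequality.

\subsection{Construction}

Our aim is the following statement.

\begin{thm}[Burguet--Shi]\label{main}
Let $(X,\Phi)$ be a topological semi-flow. There is a zero-dimensional system $(Y,S)$ whose suspension under the constant roof function $\one$ is a principal extension of $(X,\Phi)$. If $\phi_1$ is onto, in particular if $\Phi$ is a flow, then $S$ may be taken to be a homeomorphism.
\end{thm}

The surjectivity of $\phi_1$, left implicit in \cite{BS22}, is necessary for the base to be invertible, since a factor of a surjective map is surjective.

We begin with the rounding lemma. We then use it to construct the extension for a map (Proposition \ref{discrete}), and finally we suspend.

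\subsubsection{Rounding}

Fix a metric $d$ on $X$, and put $d(u,v)=\max_i d(u_i,v_i)$ for $u,v\in X^n$.

\begin{lem}\label{round}
Let $\epsilon>0$, let $F=\{a_1,\dots,a_m\}$ be an $\epsilon/2$-dense subset of $X$, and let $n\ge1$. Put $\delta=\frac{\epsilon}{4(mn+1)}$. There is a map $Q:X^n\to F^n$ such that
\begin{enumerate}
\item $d(Q(u),u)\le\epsilon$ for all $u\in X^n$,
\item $Q$ takes at most $mn+1$ values on any open ball of radius $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
For $r\in[\epsilon/2,\epsilon]$ and $u\in X^n$, let $q_r(u)\in F^n$ be obtained by replacing each $u_i$ with the first $a_j$ such that $d(u_i,a_j)\le r$. The interval $[\epsilon/2,\epsilon]$ contains $mn+1$ disjoint open intervals of length $2\delta$. Let $D$ be the set of their midpoints. For each $u$, one of these intervals contains none of the $mn$ numbers $d(u_i,a_j)$. Let $r(u)$ be the midpoint of the first such interval, and set $Q(u)=q_{r(u)}(u)$. Then (1) holds.

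Fix $v\in X^n$ and suppose $d(u,v)<\delta$. For all $i$ and $j$ we have
$$|d(u_i,a_j)-d(v_i,a_j)|<\delta\le|d(u_i,a_j)-r(u)|,$$
so $d(u_i,a_j)$ and $d(v_i,a_j)$ lie on the same side of $r(u)$. Thus $Q(u)=q_{r(u)}(v)$ belongs to $\{q_r(v):r\in D\}$, which proves (2).
\end{proof}

\subsubsection{Zero-dimensional principal extension of a discrete system}

Starting from $\epsilon_1=1$ and $n_0=1$, we choose successively for $k=1,2,\dots$
\begin{itemize}
\item a finite $\epsilon_k/2$-dense set $F_k\subset X$, whose cardinality we call $m_k$,
\item a positive multiple $n_k$ of $n_{k-1}$ so large that $m_kn_k+1\le e^{n_k/k}$,
\item the number $\delta_k$ and the map $Q_k$ given by Lemma \ref{round} for $\epsilon_k$, $F_k$ and $n_k$,
\item $\epsilon_{k+1}=\delta_k/4$, which is less than $\epsilon_k/2$.
\end{itemize}
Let $G=\varprojlim\Z/n_k\Z$ be the associated odometer. The \emph{$k$-blocks} of $g=(g_k)_k\in G$ are the integer intervals $[a,a+n_k)$ with $a+g_k\equiv0 \pmod{n_k}$. They partition $\Z$, and each $k$-block is a union of $j$-blocks for every $j<k$.

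Let $\Omega$ be the set of points $\omega=(g,y^1,y^2,\dots)$ of $G\times\prod_{k\ge1}F_k^{\Z}$ such that
\begin{equation}\label{rule}
y^k|_I=Q_k\big(y^{k+1}|_I\big)\quad\text{for every $k\ge1$ and every $k$-block $I$ of $g$.}
\end{equation}
We call $y^k$ the $k$-th \emph{row} of $\omega$. A failure of \eqref{rule} is seen on finitely many coordinates, each ranging over a finite set. Hence $\Omega$ is closed in the product, so it is compact, metrizable and zero-dimensional. The map
$$S(g,y^1,y^2,\dots)=(g+1,\sigma y^1,\sigma y^2,\dots),$$
where $\sigma$ is the left shift, is a homeomorphism of $\Omega$.

By Lemma \ref{round} (1) we have $d(y^k_i,y^{k+1}_i)\le\epsilon_k$ on $\Omega$. Therefore $\xi_i(\omega)=\lim_k y^k_i$ exists for each $i\in\Z$, and
\begin{equation}\label{close}
d\big(y^k_i,\xi_i(\omega)\big)\le\sum_{j\ge k}\epsilon_j\le2\epsilon_k .
\end{equation}
The maps $\xi_i:\Omega\to X$ are continuous, being uniform limits of continuous maps, and $\xi_i\circ S=\xi_{i+1}$.

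\begin{lem}\label{onto}
The map $(\xi_i)_{i\in\Z}:\Omega\to X^{\Z}$ is onto.
\end{lem}

\begin{proof}
Let $(x_i)_i\in X^{\Z}$. For $K\ge1$ define a point $\omega_K$ of the product space as follows. Take $g=0$. For $k\ge K$ choose $y^k_i\in F_k$ within $\epsilon_k$ of $x_i$. Then define the rows $y^{K-1},\dots,y^1$, in this order, by \eqref{rule}. We have $d(y^k_i,x_i)\le\sum_{j\ge k}\epsilon_j\le 2\epsilon_k$ for all $k$ and $i$. The limit $\omega$ of a convergent subsequence of $(\omega_K)_K$ satisfies these inequalities and all the relations \eqref{rule}. So $\omega\in\Omega$ and $\xi_i(\omega)=x_i$ for all $i$.
\end{proof}

\begin{prop}[Downarowicz--Huczek]\label{discrete}
Every topological system $(X,T)$ has a principal extension $\rho:(Y,S)\to(X,T)$ with $Y$ zero-dimensional, and with $S$ a homeomorphism if $T$ is onto.
\end{prop}

\begin{proof}
Let $\Lambda=\Z$ if $T$ is onto and $\Lambda=\{0,1,2,\dots\}$ otherwise. Put
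$$Y=\{\omega\in\Omega:\ \xi_{i+1}(\omega)=T\xi_i(\omega)\text{ for all }i\in\Lambda\},\qquad\rho=\xi_0|_Y .$$
The set $Y$ is closed and $SY\subset Y$, with equality when $\Lambda=\Z$. Moreover $\rho\circ S=T\circ\rho$. Each point of $X$ is the term $x_0$ of some $(x_i)_i\in X^{\Z}$ with $x_{i+1}=Tx_i$ for $i\in\Lambda$, so $\rho$ is onto by Lemma \ref{onto}. It remains to show that $\rho$ is principal.

Let $P_k$ be the partition of $\Omega$ according to the value of $(g_k,y^1_0,\dots,y^k_0)$. Fix $k$, and a finite Borel partition $R$ of $X$ into sets of diameter less than $\delta_k/2$. Put $C_k=n_k(m_1\cdots m_k)^{2n_k}$.

\medskip
\noindent\textbf{Claim.} For every $N\ge1$ and every atom $A$ of $R^N$, the set $\rho^{-1}A$ meets at most $C_ke^{N/k}$ atoms of $P_k^N$.
\medskip

The atom of $P_k^N$ containing $\omega\in\rho^{-1}A$ is determined by $g_k$ and the first $k$ rows over $[0,N)$. Fix one of the $n_k$ values of $g_k$. Then $[0,N)$ consists of at most $N/n_k$ whole $k$-blocks and at most $2n_k$ other positions. Over these other positions, the first $k$ rows can be filled in at most $(m_1\cdots m_k)^{2n_k}$ ways.

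Now fix $z\in A$. For $0\le i<N$, the points $\xi_i(\omega)=T^i\rho(\omega)$ and $T^iz$ lie in the same atom of $R$. Hence \eqref{close} gives
$$d\big(y^{k+1}_i,T^iz\big)<2\epsilon_{k+1}+\delta_k/2=\delta_k .$$
So for each $k$-block $I\subset[0,N)$, the word $y^{k+1}|_I$ lies in the open ball of radius $\delta_k$ around $(T^iz)_{i\in I}$. By \eqref{rule} and Lemma \ref{round} (2), there are at most $m_kn_k+1$ possibilities for $y^k|_I$. By \eqref{rule} again, $y^k|_I$ determines $y^{k-1}|_I,\dots,y^1|_I$, because $I$ is a union of $j$-blocks for each $j<k$. Altogether we get at most
$$C_k\,(m_kn_k+1)^{N/n_k}\le C_ke^{N/k}$$
atoms, as claimed.

Let $\nu$ be an invariant measure of $(Y,S)$. We also regard it as an invariant measure of $(\Omega,S)$ carried by $Y$, which does not change its entropy. The Claim and (E2) give
$$H_\nu(P_k^N)\le H_{\rho\nu}(R^N)+\log C_k+N/k .$$
Dividing by $N$ and letting $N\to\infty$, we obtain $h(\nu,P_k)\le h(\rho\nu)+1/k$. The sequence $(P_k)_k$ is refining, and its iterates under the homeomorphism $S$ generate the Borel $\sigma$-algebra of $\Omega$. Thus $h(\nu)\le h(\rho\nu)$ by (E3), and equality holds by (E1).
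\end{proof}

\subsubsection{General case}

We now apply the proposition to the time-$1$ map.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho:(Y,S)\to(X,\phi_1)$ be given by Proposition \ref{discrete}. Since $\phi_1\circ\rho=\rho\circ S$, the formula $\pi(\omega,t)=\phi_t(\rho(\omega))$ defines a continuous map $\pi:Y^{\one}\to X$ with $\pi\circ S^{\one}_s=\phi_s\circ\pi$. It is onto because $\rho$ is.

Let $\lambda$ be an invariant measure of the suspension. We view it as an $(S\times\Id)$-invariant measure on $Y\times[0,1)$, and call $\nu$ its marginal on $Y$, which is $S$-invariant. Consider the equivariant maps
$$\big(Y\times[0,1),\,S\times\Id\big)\xrightarrow{\ \alpha\ }\big(X\times[0,1),\,\phi_1\times\Id\big)\xrightarrow{\ \beta\ }(X,\phi_1)$$
defined by
$$\alpha(\omega,t)=\big(\pi(\omega,t),t\big),\qquad\beta(x,t)=\phi_{1-t}(x).$$
The marginal of $\alpha\lambda$ on $X$ is $\pi\lambda$. Also $\beta(\alpha(\omega,t))=\phi_1(\rho(\omega))=\rho(S\omega)$, so $\beta\alpha\lambda=\rho\nu$. Therefore
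$$h(\lambda)\overset{\text{(E4)}}{=}h(\nu)=h(\rho\nu)\overset{\text{(E1)}}{\le}h(\alpha\lambda)\overset{\text{(E4)}}{=}h(\pi\lambda)\overset{\text{(E1)}}{\le}h(\lambda),$$
where the second equality holds because $\rho$ is principal. Hence $\pi$ is principal.
\end{proof}

\end{document}
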